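# Fully Dynamic Influence Maximization on Undirected Networks in Subpolynomial Time

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how to maintain $k$ influential users in a network whose edges are inserted, deleted and reweighted, under the independent cascade model. This task is the main application of the dynamic subset sampler of Yi, Wang and Wei. Their index absorbs an update in constant time, but the seeds must then be recomputed from scratch. Peng showed that, under SETH, $n^{1-o(1)}$ time per update is necessary on directed networks, and asked whether mild assumptions avoid this barrier.

We show that the barrier can be avoided on undirected networks. For every budget $k$ and arbitrary edge probabilities, we maintain a seed set in $n^{o(1)}$ amortized time per update. Its influence is at least $1-1/e-\varepsilon$ times the optimum of the same network with all transmission rates multiplied by $1-\delta$. The slack $\delta$ can be as small as $2^{-(\log n)^{1/3}}$. Consequently, for all but a vanishing fraction of the values of a global transmission rate, the ratio holds against the true optimum. The main tool is a structure theorem for percolation on arbitrary graphs: most vertices fall into large classes whose marginal gains stay nearly equal while the network changes.

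## 1 Introduction

Social networks change constantly, and a single new or lost edge can change the influence of most users. A seed set must therefore be maintained over time. Ideally, each change should cost far less than reading the network.

Consider an undirected network $G$ with $m$ edges on a fixed set of $n$ vertices. Edge $e$ transmits with probability $p_e=1-\exp(-\lambda_e)$, where $\lambda_e\in(0,\infty]$ is its *rate*. A cascade tries each edge at most once. Hence the influence of a seed set $S$ is the expected number of vertices connected to $S$ when each edge is open independently with probability $p_e$ [2].

Write $\sigma_\beta(S)$ for the influence after all rates are multiplied by $\beta$, and let $\mathrm{OPT}_\beta=\max_{|S|\le k}\sigma_\beta(S)$. The given network has $\beta=1$. An *update* inserts an edge, deletes one, or changes a probability.

**Table 1. Time per update to maintain a $(1-1/e-\varepsilon)$-approximation, for fixed $\varepsilon$.**

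| Method | Networks | Updates | Time |
|---|---|---|---|
| ODSS with recomputation [1] | directed | all | one static run |
| Recomputation with [5, 6] | directed | all | $\tilde O(m+n)$ |
| Peng [3] | directed | insertions | $\tilde O(k)$ |
| SETH lower bound [3] | directed | all | $n^{1-o(1)}$ |
| This paper, with rate slack $\delta=o(1)$ | undirected | all | $n^{o(1)}$ |

### 1.1 Concrete Applications

**Tracking influential users.** Friendship and collaboration ties are commonly modeled as symmetric. They disappear as well as appear, so insertion-only algorithms do not apply.

**Outbreak detection.** In a contact network, $\sigma_1(S)/n$ is the probability that an outbreak from a uniformly random source reaches $S$. Maintaining seeds is therefore the same problem as maintaining $k$ sentinels.

### 1.2 Motivations and Contributions

**Motivations.** Yi, Wang and Wei [1] make the sampling primitive of influence maximization optimal under updates. They accept a full run per update because of Peng's lower bound. That bound uses directed networks, and Peng [3] leaves the fully dynamic problem under mild assumptions open. To our knowledge, no sublinear update time was known for undirected networks, even for $k=1$.

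**Contributions.**

- We maintain $S$ with $\sigma_1(S)\ge(1-1/e-\varepsilon)\mathrm{OPT}_{1-\delta}$ in $n^{o(1)}$ amortized time, independent of $k$ (Theorem 2).
- We remove the slack for all but a vanishing fraction of global rates (Corollary 3).
- We give a fully dynamic structure that lists the vertices of large marginal gain in $n^{o(1)}$ time per listed vertex (Theorem 1).

The update sequence must be independent of the algorithm's random choices. The results are theoretical, and we report no experiments.

## 2 Preliminary

**Worlds.** A *world* $\omega$ places Poisson points $(e,\tau)$ with times $\tau\in(0,1]$ on each edge, at intensity $\lambda_e$. The graph $\omega_\beta$ consists of the edges that have a point by time $\beta$. Its components are *clusters*, and $\leftrightarrow$ denotes connectivity. Edges with $p_e=1$ are open from time $0$ and are omitted from sums over $\lambda_e$.

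The world $\omega^t$ keeps each point of $\omega$ with probability $1-t$ and adds fresh points at intensity $t\lambda_e$. We write $\partial_eF$ for the change in $F$ when $e$ is opened. We use three standard facts.

*Mecke's formula* [10]. For $F\ge0$,
$$\mathbb E\sum_{(e,\tau)\in\omega}F(e,\tau,\omega_{\tau-})=\int_0^1\sum_e\lambda_e\,\mathbb E F(e,\tau,\omega_\tau)\,d\tau. \tag{1}$$
For the points shared by $\omega$ and $\omega^t$, it holds with an extra factor $1-t$, and $F$ may depend on both pasts.

*The covariance identity* [10]. For bounded $F$ and $F'$,
$$\mathrm{Cov}\big(F(\omega_\beta),F'(\omega_\beta)\big)=\beta\int_0^1\sum_e\lambda_e\,\mathbb E\big[\partial_eF(\omega_\beta)\,\partial_eF'(\omega^t_\beta)\big]\,dt. \tag{2}$$

*The BK inequality* [11]. The probability that several increasing events occur on disjoint edge sets is at most the product of their probabilities.

**Gains.** Call the seeds *red*. Make each vertex *green* independently with probability $1-e^{-q}$. Let $g_\beta(x\mid S)$ be the probability that the cluster of $x$ at time $\beta$ contains a green vertex and no red one. It is nonincreasing in $S$. A cluster $C$ contains a green vertex with probability at most $q|C|$, so
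$$\sigma_\beta(S\cup\{x\})-\sigma_\beta(S)\ge g_\beta(x\mid S)/q. \tag{3}$$

**Reverse sampling.** Borgs et al. [4] reduce influence maximization to covering random reverse reachable sets. Seddighin [5] and Zhang [6] recently obtained nearly linear time for every $k$. Ohsaka et al. [7] maintain such sets under updates. However, one update can move $\Omega(n)$ vertices into or out of a set, so explicit maintenance is too slow in the worst case.

**Remark.** The slack does not help on directed networks, as the following form of Peng's reduction shows. Take two families of $r$ sets over a universe of size $r^{o(1)}$. Point each set $a$ of the first family at its elements. Give each element a switchable edge to its own hub with $r$ leaves. When the elements of a set $b$ of the second family are switched on, $a$ has influence about $r|a\cap b|$. Maintaining one good seed thus approximates the maximum inner product, which needs $r^{2-o(1)}$ time under SETH [9]. All probabilities are $1$, so scaling the rates changes nothing.

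### 2.1 Other Related Work

Khanna and Lucier [8] use undirectedness to obtain a static ratio slightly above $1-1/e$.

Several of our ideas come from percolation theory. Green vertices are the ghost field of Aizenman and Barsky [12]. Lemma 5 adapts an argument of Duminil-Copin and Tassion [13], and we use it as a weak substitute for the gluing inequality proposed by Kozma and Nitzan [15]. Lemma 2 is in the spirit of the uniqueness bound of Aizenman, Kesten and Newman [14].

Our seed selection combines decreasing thresholds [16], sample-and-prune [17] and random sequencing [18]. The rebuilding schedule resembles the logarithmic method [19].

## 3 Algorithm

Section 3.1 gives a basic structure that replaces many vertices by a few representatives. Section 3.2 stacks these structures into a reporter of high-gain vertices. Section 3.3 uses reporters to maintain the seeds.

Let $\varepsilon,\delta\in(0,1/10)$ and $\ell=\log\frac{\log n}{\varepsilon\delta}$, and assume $\ell\le\varepsilon\sqrt{\log n}$. With a small constant $c$, set
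$$J=\Big\lceil\Big(\frac{\varepsilon^2\log n}{\ell^2}\Big)^{1/5}\Big\rceil,\quad \eta=2^{-15}\varepsilon^3\delta^4,\quad \kappa=\frac{c\,\varepsilon}{J^2},\quad \theta=\kappa\eta,\quad N=\Big\lceil\frac{\ln(2/\theta)}{\kappa^2}\Big\rceil .$$

In Sections 3.1 and 3.2 we fix $q$ and an interval $I\subseteq(0,1]$ of length $\Theta(\varepsilon\delta/\log n)$. Adding or removing a red vertex also counts as an update there. Cut $I$ into *windows* $1,\dots,N$ of equal length $\Delta$. A superscript $w$ denotes the average over a uniform time $\beta$ in window $w$.

With a large constant $C$, set
$$R=\Big\lceil\frac{C\log n}{(\theta^3\Delta)^2}\Big\rceil,\quad Q=R^C,\quad D=\Big\lceil\frac{\log n}{J}\Big\rceil,\quad s_j=2^DQ^{N+2j}\ \ (0\le j\le N),\quad s_*=s_N^3 .$$
Then $R$ samples estimate a probability within $\theta^3$ with high probability (w.h.p.). Let $\Psi$ denote any quantity of the form
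$$\Psi=\exp\Big(O\big((\log n)^{4/5}(\ell/\varepsilon)^{2/5}\big)\Big).$$
Since $\log R=O(\ell)$ and $\log s_*=O(\log n/J+J^4\ell^2/\varepsilon^2)$, every fixed power of $s_*$ has this form.

The *deficit* of a vertex measures how far its gain falls short of $\eta$:
$$d(x)=\min\{s\in[0,1]:\ g^w(x\mid S)\ge(1-s)\eta\text{ for all but at most }sN\text{ windows }w\}.$$

### 3.1 Basic Grouping

The gain of $x$ comes partly from small clusters and partly from large ones. An update changes the first part for few vertices. It can change the second part for many vertices. However, vertices that are close in a sampled spanning forest rarely lie in different large clusters, and we will show that their second parts stay proportional.

The basic structure works in *phases*. A phase receives a set $X$ with $|X|\le M$, where $M\ge s_*^2$. It lasts at most $T=\lfloor M/s_*^2\rfloor$ updates and begins as follows.

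**Algorithm 1: Group($X$).**

1. *Anchors.* Give each $x\in X$ a uniform label in $[0,1]$. For $j\in\{0,\dots,N,*\}$, let $\Gamma_j$ contain the vertices with label at most $1/s_j$. Thus $\Gamma_0\supseteq\dots\supseteq\Gamma_N\supseteq\Gamma_*$.
2. *Estimates.* Let $h_j^w(x)$ be the probability that $x\leftrightarrow\Gamma_j$. Let $u^w(x)$ be the probability that the cluster of $x$ contains a green vertex, no red vertex and no vertex of $\Gamma_*$. Compute frequencies $\hat h_j^w(x)$ and $\hat u^w(x)$ from $R$ *estimation worlds* per window.
3. *Scales.* Let $w_0(x)$ be the first window with $\hat h_*^w(x)\ge\theta$, or $N$ if there is none. Let $i(x)$ be the least $i\in\{0,\dots,N-1\}$ minimizing $\sum_{w_0(x)<w<N}\rho_i^w(x)$, where
$$\rho_i^w(x)=\ln\big(\hat h_i^{w+1}(x)/\hat h_{i+1}^{w-1}(x)\big).$$
4. *Blocks.* Each window has $R$ *block worlds*, observed at its right endpoint. If $w_0(x)<N$, assign $x$ to the first block world of window $w_0(x)$ in which $x\leftrightarrow\Gamma_*$. Take the vertices with the same $i$, $w_0$, world and cluster. Order them along an Euler tour of a spanning tree of the cluster, and cut them into consecutive *blocks* of size $b_i=Qs_i$. Cut the vertices with $w_0=N$ into arbitrary blocks of size $b_0$. Remainders belong to no block.
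5. *Classes.* Choose a uniform *pivot* in each block. Split the block into *classes* with identical vectors $(\hat h_i^w,\hat h_{i+1}^w,\hat u^w)_{w\le N}$. Choose a uniform *representative* in each class.

**Terminals.** During the phase, let $H$ be the initial graph without the edges updated so far. The *terminals* $Z$ are the endpoints of updated edges and the vertices whose red status has changed. Every edge of the current graph $G$ outside $H$ joins two terminals.

We need three notions in a world of $H$.

- The *entry point* of $x$ into $\Gamma_j$ is the point, if any, whose arrival first connects $x$ to $\Gamma_j$.
- The *pocket* of $x$ is its cluster just before it meets $\Gamma_*$. If it never does, the pocket is its cluster at time $1$. If it does so at time $0$, the pocket is empty.
- Let $\mathcal F(A)$ be the minimum spanning forest, by first arrival times, after contracting the vertex set $A$. A point is *important* if it lies in $\mathcal F(A)\setminus\mathcal F(A\cup\Gamma_*\cup Z)$, where $A$ is empty, the green set or the red set.

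**Faults.** Each window $w$ has $R$ independent *tests*. A test consists of a uniform $\beta$ in the window, a uniform $t\in[0,1]$, worlds $\omega,\omega^t$ of $H$, and a green set. A vertex $x$ with pivot $y$ and parameters $i,w_0$ has a *fault* in the test if one of the following holds.

- **(F1)** The pocket of $x$ or $y$, in $\omega$ or $\omega^t$, contains a terminal.
- **(F2)** $w>w_0$, and $x,y$ lie in different clusters of $\omega_\beta$ that both meet $\Gamma_{i+1}$.
- **(F3)** An entry point of $x$ or $y$ into $\Gamma_i$ or $\Gamma_{i+1}$ in $\omega$ is an important point of $\omega^t$.
- **(F4)** The entry point of one of $x,y$ into $\Gamma_i$ in $\omega$ is the entry point of the other into $\Gamma_*$ in $\omega^t$.

A vertex is *released* for the rest of the phase once it or its representative has a fault in some test. Vertices in no block are released immediately. All worlds persist across phases. Estimation worlds, block worlds and tests are mutually independent.

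### 3.2 The Reporter

**The hierarchy.** Let $M_\nu=n/2^\nu$, and let $L$ be the first index with $M_L\le s_*^2$. *Level* $\nu<L$ runs $\Theta(\log n)$ independent copies of the basic structure, with $M=M_\nu$, on a common input $X_\nu$. Let $\mathrm{Free}_\nu$ contain the vertices released in every copy, and let $\mathrm{Rep}_\nu$ contain all representatives. Starting from a fixed vertex set $P_0$, define
$$P_{\nu+1}=(P_\nu\setminus X_\nu)\ \cup\ \mathrm{Free}_\nu\ \cup\ \mathrm{Rep}_{\nu+1-D},$$
where sets with negative index are empty. Thus representatives skip $D$ levels. The *pool* consists of $P_L$ and all $\mathrm{Rep}_\nu$ with $\nu+D>L$.

After an update we visit the levels in increasing order. Level $\nu$ starts a new phase with $X_\nu\gets P_\nu$ if an earlier level has just done so, if its own phase has expired, or if $|P_\nu\setminus X_\nu|>M_\nu/4$.

**Algorithm 2: Report($s$).** To *examine* a vertex, estimate its deficit within $\kappa$ from $R$ separate worlds of $G$ per window. Output it if the estimate is at most $s+\varepsilon/(2J)$. First examine the pool. Whenever a vertex is output for the first time, examine all members of the classes it represents.

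### 3.3 Update Operations

**Selecting seeds.** Let $\tau_j=n(1-\varepsilon)^j$, and let $j_{\max}$ be the first index with $\tau_j\le\varepsilon$. Cut $[1-\delta/2,1-\delta/4]$ into equal intervals $I_1<\dots<I_{j_{\max}}$. *Stage* $j$ uses $I=I_j$ and $q=\eta/\tau_j$.

At preprocessing, draw independent sets $V_1,\dots,V_J$, where $V_r$ contains each vertex independently with probability $n^{(r-J)/J}$. For each pair $(j,r)$, maintain an independent reporter with $P_0=V_r$.

**Algorithm 3: Select($k$).** Start with $S=\emptyset$. Stop as soon as $k$ vertices, counted with repetition, have been added. For $j=1,\dots,j_{\max}$, and within each stage for $r=1,\dots,J$:

1. Make $S$ the red set of reporter $(j,r)$, and set $Y\gets\mathrm{Report}((J-r)\varepsilon/J)$.
2. While $Y\ne\emptyset$, perform the following iteration. Each iteration has its own $R$ maintained worlds, with times uniform in $I_j$. Call $y$ *low* for a seed set if its gain, estimated in these worlds, is below $(1-3\varepsilon)\eta$.
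   - Draw $y_1,y_2,\dots$ uniformly and independently from $Y$. Stop at the first $a\ge0$ for which more than $\varepsilon|Y|$ vertices of $Y$ are low for $S\cup\{y_1,\dots,y_a\}$, or the budget is used up.
   - A draw is *bad* if it was low for $S$ together with the earlier draws. If more than $2\varepsilon a$ draws were bad, discard them all and draw again.
   - Add $y_1,\dots,y_a$ to $S$, and remove the low vertices from $Y$.

**Handling an update.** Pass the update to all reporters and worlds. Once every $\lfloor\varepsilon k/2\rfloor+1$ updates, replace the seed set by $\mathrm{Select}(k')$, where $k'=k-2\lfloor\varepsilon k/2\rfloor$. At every other update, add both endpoints of the updated edge to the seed set.

## 4 Theoretical Analysis

As in [1], arithmetic, $\exp$, $\log$ and drawing a uniform number take constant time. Operation sequences have polynomial length and are independent of the structure's randomness. All guarantees, including running times, hold w.h.p.

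**Theorem 1 (Reporter).** *The reporter has preprocessing time $(m+n)\Psi$ and amortized update time $\Psi$. Report($s$) takes time $(1+|Y|)\Psi$ and returns a set $Y$ with*
$$\{x\in P_0:d(x)\le s\}\subseteq Y\subseteq\{x\in P_0:d(x)\le s+\varepsilon/J\}.$$

**Theorem 2 (Fully dynamic influence maximization).** *For every undirected network and every $k\le n$, one can maintain a set $S$ of at most $k$ vertices with*
$$\sigma_1(S)\ge(1-1/e-\varepsilon)\,\mathrm{OPT}_{1-\delta}$$
*after every update. The preprocessing time is $(m+n)\Psi$ and the amortized update time is $\Psi$. For fixed $\varepsilon$ and $\log(1/\delta)=o(\sqrt{\log n})$, we have $\Psi=n^{o(1)}$.*

**Corollary 3 (No slack at most rates).** *Fix $\varepsilon$, and let the network have rates $\beta\lambda_e$ for a given $\beta>0$. With $n^{o(1)}$ amortized update time, one can ensure $\sigma_\beta(S)\ge(1-1/e-2\varepsilon)\mathrm{OPT}_\beta$ whenever $\ln\beta$ lies outside an exceptional set. That set depends only on $k$, $\varepsilon$ and the current $(\lambda_e)$, and has Lebesgue measure $2^{-\Omega((\log n)^{1/3})}$.*

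These results rest on four lemmas. The proofs are in Appendix B.

**Lemma 1.** *At every moment, any two unreleased members $x,x'$ of a class satisfy $|d(x)-d(x')|=O(\kappa)$.*

**Lemma 2.** *Fix an undirected network and vertex sets $X,K$ with $|X|\le M$. Let $\beta$ be uniform in a window, and let $\omega,\omega'$ be independent worlds. Suppose disjoint blocks of $b$ vertices of $X$ are chosen without looking at $\omega$. Suppose each block lies in a connected subgraph of $\omega'_\beta$, and each edge lies in at most two of these subgraphs. Choose a uniform pivot in each block. Call a vertex separated if it and its pivot lie in different clusters of $\omega_\beta$ that both meet $K$. The expected number of separated vertices is*
$$O\big(\log n\cdot\sqrt{bM|K|/\Delta}\big).$$

**Lemma 3.** *Throughout each phase, $|\mathrm{Rep}_\nu|\le M_\nu/2^{D+3}$ and $|\mathrm{Free}_\nu|\le M_\nu/(32\log n)$.*

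**Lemma 4.** *Let $\beta_+\in[1-\delta/2,1-\delta/4]$. Suppose every vertex $x$ has $g_\beta(x\mid S)\le\eta$ for some $\beta\in[1-\delta/2,\beta_+]$, which may depend on $x$. Then*
$$\mathrm{OPT}_{1-\delta}\le\sigma_{\beta_+}(S)+\varepsilon\,\sigma_1(S)+(1+\varepsilon)k\eta/q .$$

## 5 Conclusion

On undirected networks, influence maximization need not be rerun after each update: subpolynomial time suffices for every budget, up to a vanishing slack in the rates. We have not removed this slack at the exceptional rates where the optimum rises sharply. Polylogarithmic update time and adaptive adversaries also remain open.

## A Implementation Details

We show that a phase of the basic structure costs $M\Psi$.

**Independence.** The inputs and phase boundaries of a level depend only on the operations and on earlier levels. They are therefore independent of that level's own randomness. We treat them as fixed here and in B.1 and B.3.

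**Maintaining worlds.** Only the first point of each edge matters. For a pair $\omega,\omega^t$, it suffices to draw three exponential times per edge: one shared and one private to each world. These are drawn afresh at each insertion.

Connectivity and minimum spanning forests can be maintained deterministically in polylogarithmic amortized time [20]. Euler tour trees provide tour order, color counts and lists of marked vertices. Dynamic trees [21] provide path maxima. We contract a set by *wiring* its vertices to an extra vertex with edges of time $-1$.

Starting a phase restores at most $T$ edges to $H$ and changes $O(NM)$ marks and wires per world. The entry point of $x$ into $\Gamma_j$ is the maximum on its forest path to the wired set $\Gamma_j$. Hence Algorithm 1 and the initial fault checks cost $M\Psi$.

**A size bound.** As time runs from $0$ to $1$, a world has fewer than $2n$ distinct clusters. They are independent of the anchor labels. So w.h.p., in all tests and at all moments,
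$$\text{every cluster that misses }\Gamma_j\text{ contains }O(s_j\log n)\text{ vertices of }X. \tag{4}$$

**Detecting (F1).** Distinct pockets are disjoint. If the pocket of $x$ after a deletion contains neither endpoint of the deleted edge, then the pocket and all entry points of $x$ are unchanged. It therefore suffices to list the vertices of $X$ in the pockets of the at most two vertices involved in the update.

For such a vertex $z$, find the time at which it meets $\Gamma_*$. In a forest with $X$ wired, repeatedly find and unwire the vertex of $X$ that $z$ meets first, until that time is reached. Then restore the wires. By (4), this costs $\Psi$.

**Detecting the other faults.** Until (F1) occurs for a vertex, its entry points and those of its pivot are fixed. So (F4) needs no monitoring, and (F3) can arise only from a newly important point. An update changes $O(1)$ edges in each of the six forests that define importance. We look these up in a dictionary of entry points.

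Similarly, (F2) can newly arise only when a vertex is disconnected from its pivot. When a cluster splits, we recheck the blocks of the vertices on the side with fewer vertices of $X$. Since $H$ only loses edges, each vertex is on that side $O(\log n)$ times per test and phase.

## B Technical Details

### B.1 Proof of Lemma 1

Fix a moment of the phase. Let $x$ be unreleased, with pivot $y$ and parameters $i,w_0$. Blocks and pivots are independent of the tests, and $x$ has no fault in any test. So w.h.p. its fault probability in a fresh test of any window is at most $\pi=(\theta^3\Delta)^2$.

From now on $h_j^w$ refers to $H$. Let $A_j(x)$ indicate that $x\leftrightarrow\Gamma_j$ in $H$. Let $V_x$ indicate that $A_*(x)=1$ and that the $G$-cluster of $x$ contains a green vertex and no red one. Let $v^w(x)$ be its mean in window $w$.

**The estimates remain valid.** Couple the initial graph, $H$ and $G$ on the edges of $H$. There are three cases for the $H$-cluster of $x$.

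- It meets $\Gamma_*$. Then $x$ meets every $\Gamma_j$, also in the initial graph.
- It avoids $\Gamma_*\cup Z$. Then it is the cluster of $x$ in all three graphs, with the same colors.
- Otherwise, (F1) holds.

The same applies to $y$. Hence $h_j^w(x)$ and $h_j^w(y)$ are within $O(\theta^3)$ of their estimates, and
$$g^w(x\mid S)=v^w(x)+\hat u^w(x)\pm O(\theta^3). \tag{5}$$

**Two covariance bounds.** Call an edge of $H$ *critical* if it joins distinct $H$-clusters $C_1,C_2$ such that $C_1$ meets $\Gamma_*\cup Z$, and $C_2$ either meets $\Gamma_*\cup Z$ or has a color that $C_1$ lacks. By Kruskal's rule, a point whose edge is critical just before it arrives is important.

We claim that for each edge $e$ of $H$,
$$-\mathbf 1[e\text{ critical}]\le\partial_eV_x\le\mathbf 1[e\text{ critical}]+\partial_eA_*(x). \tag{6}$$
This is clear if $A_*(x)=0$. Suppose that $A_*(x)=1$ and that opening $e$ changes $V_x$. Then $e$ joins the $G$-cluster of $x$ to another $G$-cluster carrying a new color. An $H$-cluster that is a proper part of a $G$-cluster contains a terminal. So the near endpoint's $H$-cluster meets $\Gamma_*\cup Z$, and the far endpoint's $H$-cluster contains a terminal or the new color. Thus $e$ is critical.

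Let $A$ be $A_j(x)$ or $A_j(y)$ with $j\in\{i,i+1\}$, and put
$$\varphi(t)=\int_0^1\sum_e\lambda_e\Pr\big[\partial_eA(\omega_\tau)=1,\ e\text{ critical in }\omega^t_\tau\big]\,d\tau .$$
The indicator $A$ switches on at most once, so (1) gives $\varphi(t)\le1$. It also shows that $(1-t)\varphi(t)$ is at most the probability of (F3) given $t$. Every function with values in $[0,1]$ satisfies $\int_0^1(1-t)\varphi\ge\frac12(\int_0^1\varphi)^2$. Therefore $\int_0^1\varphi\le\sqrt{2\pi}$.

Using (F4), the same bound holds for $A=A_i(x)$ when "critical" is replaced by $\partial_eA_*(y)=1$.

Apply (2), conditionally on the green set and the edges outside $H$, and use (6). Averaging over a window costs a factor $1/\Delta$, and $\sqrt\pi/\Delta=\theta^3$. We obtain
$$\mathrm{Cov}^w\big(A_{i+1}(y),V_x\big)\ge-O(\theta^3),\qquad \mathrm{Cov}^w\big(A_i(x),V_y\big)\le O(\theta^3). \tag{7}$$

**Comparing $x$ with its pivot.** Let $w_0<w<N$. Suppose $A_{i+1}(y)V_x=1$ and (F2) fails. Then $x\leftrightarrow y$ in $H$, so $A_i(x)V_y=1$. Take expectations and use (7). Connection probabilities increase with time, so they are bounded by their averages over the adjacent windows. This gives
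$$h_{i+1}^{w-1}(y)\,v^w(x)\le h_i^{w+1}(x)\,v^w(y)+O(\theta^3). \tag{8}$$
The faults are symmetric in a vertex and its pivot, so (8) also holds with $(y,x')$ in place of $(x,y)$. Since $w>w_0$, all values of $h$ and $\hat h$ involved are at least $\theta/2$. Combining the two inequalities,
$$v^w(x)\le\frac{h_i^{w+1}(x)}{h_{i+1}^{w-1}(x')}\cdot\frac{h_i^{w+1}(y)}{h_{i+1}^{w-1}(y)}\cdot v^w(x')+O(\theta). \tag{9}$$

**Most windows are stable.** The sum of $\rho_j^w(x)$ over $0\le j<N$ and $w_0<w<N$ telescopes along each line on which $w+2j$ is constant. There are at most $3N$ such lines, and each contributes at most $\ln(2/\theta)$. The chosen scale therefore has $\sum_w\rho_i^w(x)\le3\ln(2/\theta)$.

By monotonicity of $h$, each term is at least $-O(\theta^2)$. So only $O(\kappa N)$ terms exceed $\kappa$. The same holds for $y$.

Discard these windows, along with $w_0$ and $N$. The vertices $x,x'$ have identical estimates. For a remaining $w>w_0$, both ratios in (9) are thus $1+O(\kappa)$. For $w<w_0$, we have $v^w(x)\le h_*^w(x)=O(\theta)$. In both cases, (5) gives
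$$g^w(x\mid S)\le(1+O(\kappa))\,g^w(x'\mid S)+O(\kappa\eta).$$
Hence $d(x')\le d(x)+O(\kappa)$. The reverse inequality is symmetric. ∎

### B.2 Proof of Lemma 2

Assume $K\ne\emptyset$. First fix $\beta$ and drop it from the notation. Let $\Lambda$ be the expected total rate of the edges joining distinct clusters that meet $K$.

Choose $j$ uniformly from $\{1,\dots,\lceil\log n\rceil+1\}$, and sample $K'\subseteq K$ at rate $2^{-j}$. Let $B$ be the union of the $\omega$-clusters meeting $K'$. Let $A$ be the union of the other $\omega$-clusters meeting $K$.

Consider two clusters with $n_1\ge n_2\ge1$ vertices of $K$. Some $j$ has $2^{-j}n_1\in(1/4,1/2]$. For that $j$, the first cluster is in $B$ and the second is in $A$ with probability at least $1/10$. Let $Y$ count the vertices of $A$ whose block meets $B$. At most $bY$ pairs in $A\times B$ share a block. So the expectation in the lemma is $O(\log n)\,\mathbb EY$.

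Fix $a>0$. For an edge set $\xi$, define
$$\Phi(\xi)=\min_{F\subseteq\xi}\Big(a|F|+\big|\{x\in X\setminus B:\ x\leftrightarrow B\text{ in }\xi\setminus F\}\big|\Big).$$
Write $\xi-A$ for $\xi$ without the edges incident to $A$.

Let $F$ attain $\Phi(\omega')$. Then $|F|\le M/a$. Using the same deletions in $\omega'-A$ shows that
$$\Phi(\omega')-\Phi(\omega'-A)\ge\big|\{x\in X\cap A:\ x\leftrightarrow B\text{ in }\omega'\setminus F\}\big|.$$
The set $F$ meets the subgraphs of at most $2|F|$ blocks. Therefore
$$Y\le\Phi(\omega')-\Phi(\omega'-A)+2bM/a. \tag{10}$$

Let $\omega''$ agree with $\omega'$ on the edges incident to $B$, and with $\omega$ elsewhere.

- Given $K'$ and $B$, the edges of $\omega$ away from $B$ are unconditioned. So $\omega''$ and $\omega'$ have the same conditional law.
- Given $K'$, $A$ and $B$, the edges of $\omega$ away from $A\cup B$ are unconditioned. So $\omega''-A$ and $\omega'-A$ have the same conditional law.

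It follows that
$$\mathbb E\big[\Phi(\omega')-\Phi(\omega'-A)\big]=\mathbb E\big[\Phi(\omega'')-\Phi(\omega''-A)\big].$$
In $\omega''$, the only edges leaving $A$ are edges of $\omega'$ between $A$ and $B$. Their expected number is at most $\Lambda$, and deleting each costs $a$. The right side is thus at most $a\Lambda$. By (10), $\mathbb EY\le a\Lambda+2bM/a$.

As time runs, clusters meeting $K$ merge fewer than $|K|$ times. By (1), the average of $\Lambda$ over the window is at most $|K|/\Delta$. Take $a=\sqrt{bM\Delta/|K|}$. ∎

### B.3 Proof of Lemma 3

Consider one copy, with $M=M_\nu$. A block has at most $(R+1)^{3N}\le Q^N$ classes. So there are at most $MQ^N/b_0=M/(2^DQ)$ representatives. Summing over the copies gives the first bound.

We now bound the expected number of vertices that have no block or ever have a fault. Factors $R^{O(1)}$ absorb $N$, $1/\Delta$, $\log n$ and the number of worlds. Their exponents do not depend on $C$. Recall that $b_i\le s_N$ and $\mathbb E|\Gamma_*|\le M/s_*$.

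**No block.** A vertex with $w_0<N$ meets $\Gamma_*$ in each of its block worlds with probability at least $\theta/2$, so w.h.p. it is assigned to one. Remainders total at most $R^{O(1)}(|\Gamma_*|+1)s_N$.

**(F1).** By Appendix A and (4), each update affects $O(s_*\log n)$ vertices per test. Each may be a pivot. The total is $R^{O(1)}Ts_*s_N$.

**(F2).** Let $H'$ and $Z'$ be the values that $H$ and $Z$ would have after $T$ updates, and put $K=\Gamma_{i+1}\cup Z'$. When a deletion splits a cluster, each part contains a terminal. So a vertex that ever has (F2) in a test is separated in $H'$, in the sense of Lemma 2.

Fix $i$, $w_0$, a block world and a test with $w>w_0$. The blocks span disjoint segments of Euler tours, so each edge serves at most two blocks. At most $2T$ segments contain an edge outside $H'$. The other blocks satisfy the hypothesis of Lemma 2, once the block world is extended to the later time $\beta$. As $\mathbb E|K|\le3M/s_{i+1}$, the total is
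$$R^{O(1)}\big(M\sqrt{b_i/s_{i+1}}+Ts_N\big)=R^{O(1)}M/\sqrt Q .$$

**(F3).** A test starts with at most $3|\Gamma_*|$ important points and gains $O(1)$ per update. By (4), each is the entry point into a given $\Gamma_j$, $j\le N$, of $O(s_N\log n)$ vertices of $X$. Allowing for pivots, the total is $R^{O(1)}(|\Gamma_*|+T)s_N^2$.

**(F4).** Only faults at the start of the phase need counting, since a later one requires (F1). By (4), each test has $O(Ms_i\log n)$ pairs satisfying (F4) at scale $i$. A given member of a block is its pivot with probability $1/b_i$. The total is $R^{O(1)}M/Q$.

Every term has expectation at most $R^{O(1)}M/\sqrt Q$. Representatives are uniform in their classes and independent of the faults, so they at most double the expectation. For large $C$, the expected number of released vertices is therefore at most $M/(64\log n)$.

By Markov's inequality, each copy releases at most $M/(32\log n)$ vertices with probability at least $1/2$. W.h.p. some copy does so, and a free vertex is released in every copy. ∎

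### B.4 Proof of Theorem 1

**Sizes.** By Lemma 3 and induction,
$$|P_{\nu+1}|\le M_\nu/4+M_\nu/32+M_{\nu+1}/8\le M_{\nu+1}.$$
So every input respects its capacity, and the pool has $O(s_*^2)$ vertices.

**Updates.** Suppose level $\nu$ starts $r_\nu$ phases during $U$ updates, and put $a_\nu=r_\nu M_\nu$. While no earlier level restarts, $P_\nu$ grows only by vertices freed at earlier levels. The three restart rules give $a_0\le n+2Us_*^2$ and
$$a_\nu\le\frac{a_{\nu-1}}2+2Us_*^2+\frac1{8\log n}\sum_{j<\nu}a_j .$$
Since $L\le\log n$, induction gives $a_\nu\le n+6Us_*^2$. By Appendix A, all phases together cost $(n+U)\Psi$. Creating the worlds costs $(m+n)\Psi$.

**Queries.** A vertex of $P_\nu$ either belongs to $P_{\nu+1}$ or is unreleased in some copy at level $\nu$. In the second case its representative is also unreleased, and lies in $P_{\nu+D}$ or in the pool. So each $x\in P_0$ reaches the pool through at most $\lceil L/D\rceil\le J$ representatives.

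If $d(x)\le s$, Lemma 1 bounds all deficits on this chain by $s+O(J\kappa)$. For small $c$, their estimates are at most $s+\varepsilon/(2J)$, so the whole chain is output. Conversely, every output vertex has deficit at most $s+\varepsilon/(2J)+\kappa\le s+\varepsilon/J$.

A vertex represents $O(\log^2n)$ classes, each of size at most $s_N$. This gives the query time. ∎

### B.5 Proof of Lemma 4

We need an auxiliary statement.

**Lemma 5.** *Let $\Omega$ be a fixed vertex set or the green set, and let $\beta,\delta'>0$ with $\beta+\delta'\le1$. Let $W$ be the set of vertices not connected to $\Omega$ in a world observed at a uniform time $\gamma\in[\beta,\beta+\delta']$. For each vertex $z$ there are weights $\phi_z(v)\ge0$ with*
$$\sum_v\phi_z(v)\le\frac2{\delta'}\Pr\nolimits_{\beta+\delta'}[z\leftrightarrow\Omega]$$
*and the following property. For every subgraph $G'$, vertex set $A$ and time $\alpha\le\beta$, a world of $G'$ at time $\alpha$ that is independent of $W$ satisfies*
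$$\Pr[\text{some open path from }z\text{ to }A\text{ has a vertex outside }W]\le\sum_v\phi_z(v)\Pr\nolimits_{G',\alpha}[v\leftrightarrow A].$$

*Proof.* Put
$$\phi_z(v)=\mathbf 1[v=z]\Pr[z\notin W]+\mathbb E\Big[\mathbf 1[v\notin W]\sum_{u\in W}\lambda_{uv}\Pr\nolimits_{G[W],\beta}[z\leftrightarrow u]\Big].$$
The path bound follows by splitting the path at its first edge leaving $W$ and applying BK.

Given $\gamma$, $\Omega$ and $W$, the edges inside $W$ are unconditioned. So (1) gives
$$\frac{d}{d\gamma}\Pr\nolimits_\gamma[z\leftrightarrow\Omega]=\mathbb E_\gamma\sum_{u\in W,\,v\notin W}\lambda_{uv}\Pr\nolimits_{G[W],\gamma}[z\leftrightarrow u].$$
Average over $\gamma$. The second terms of $\phi_z$ sum to at most $\Pr_{\beta+\delta'}[z\leftrightarrow\Omega]/\delta'$. The first term is at most $\Pr_{\beta+\delta'}[z\leftrightarrow\Omega]$. ∎

Now set $\delta'=\delta/4$, $\beta_j=1-\delta+j\delta'$ and $\mu=\varepsilon\delta'/4$. Then $\eta=\varepsilon\mu^2\delta'^2/8\le\mu/2$.

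Let $B$ be the set of vertices connected to $S$ at time $\beta_+$. Given $B$, the world on $G_B=G-B$ is unconditioned. Let $m_B(v)$ be the probability that $v$ reaches a green vertex in $G_B$ at time $\beta_2$, and let it be zero if $v\in B$.

Then $\mathbb E\,m_B(v)$ is the probability that $v$ reaches green by time $\beta_2$ and does not reach $S$ by time $\beta_+$. This is at most $g_\beta(v\mid S)$ for every $\beta\in[\beta_2,\beta_+]$. By hypothesis,
$$\mathbb E\,m_B(v)\le\eta\quad\text{for all }v. \tag{11}$$

Let $U_B$ contain the vertices that reach green in $G_B$ at time $\beta_1$ with probability at least $\mu$. Let $S^*$ be optimal at time $\beta_0$. Every vertex reached from $S^*$ at that time

- (a) lies in $B$, or
- (b) is connected to $U_B$ in $G_B$, or
- (c) is reached from $S^*$ inside $G'=G_B-U_B$.

Case (a) contributes at most $\sigma_{\beta_+}(S)$.

**Case (b).** Put $\psi(z)=\mathbb E_B\Pr_{G_B,\beta_0}[z\leftrightarrow U_B]$. Apply Lemma 5 in $G_B$, with the green set and $\beta=\beta_1$. Each vertex of $U_B$ lies outside $W$ with probability at least $\mu$, independently of any path to it. Hence
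$$\mu\Pr\nolimits_{G_B,\beta_0}[v\leftrightarrow U_B]\le2m_B(v)/\delta'.$$
By (11), $\psi(v)\le2\eta/(\mu\delta')$ for every $v$.

Next apply Lemma 5 in $G$, with $\Omega=S$, $\beta=\beta_+$ and $W$ independent of $B$. A vertex that belongs to $U_B$ for some $B$ reaches green in $G$ at time $\beta_2$ with probability at least $\mu$. By (11), it reaches $S$ at time $\beta_+$ with probability at least $\mu-\eta\ge\mu/2$. Use the subgraph $G_B$ and the set $U_B$, and average over $B$:
$$\frac\mu2\,\psi(z)\le\sum_v\phi_z(v)\psi(v)\le\frac2{\delta'}\Pr\nolimits_1[z\leftrightarrow S]\cdot\frac{2\eta}{\mu\delta'} .$$
Thus $\psi(z)\le\varepsilon\Pr_1[z\leftrightarrow S]$, and case (b) contributes at most $\varepsilon\sigma_1(S)$.

**Case (c).** Fix $B$. In $G'$, let $f(x)$ be the expected cluster size of $x$ at time $\beta_0$. Let $m'(x)$ be its probability of reaching green at time $\beta_1$. Then $m'(x)\le\min\{\mu,m_B(x)\}$.

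Apply Lemma 5 in $G'$, with the green set and $\beta=\beta_0$. Let $C$ be the cluster of $x$ in the world that defines $W$. The edges inside $W$ are unconditioned and $\gamma\ge\beta_0$. So the expected number of vertices that $x$ reaches without leaving $W$ is at most
$$\mathbb E\big[|C|e^{-q|C|}\big]\le\mathbb E\big[1-e^{-q|C|}\big]/q\le m'(x)/q .$$
Summing the path bound over singletons $A$ gives
$$qf(x)\le m'(x)\Big(1+\frac2{\delta'}\max_v qf(v)\Big).$$
Since $2\mu/\delta'\le1/2$, this implies $\max_v qf(v)\le2\mu$. Substituting back, $qf(x)\le(1+\varepsilon)m_B(x)$. Sum over $x\in S^*$ and use (11). Case (c) contributes at most $(1+\varepsilon)k\eta/q$. ∎

### B.6 Proof of Theorem 2

**Independence.** Order the reporters and the iterations' worlds as Select uses them. Every call starts from $S=\emptyset$. So the entire operation sequence of each component depends only on the updates and on earlier components. Theorem 1 therefore applies to every reporter.

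Within an iteration, the sequences of draws can be generated before its worlds are consulted. Hence w.h.p. all gain estimates, for all prefixes, have error at most $\varepsilon\eta$.

**One round.** Until the drawing stops, each draw is bad with conditional probability at most $\varepsilon$. The bad draws are thus dominated by independent Bernoulli($\varepsilon$) variables. Their running averages form a reverse martingale, so by Doob's inequality they ever exceed $2\varepsilon$ with probability at most $1/2$. W.h.p. each iteration needs $O(\log n)$ attempts.

Unless the budget runs out, an iteration shrinks $Y$ by a factor $1-\varepsilon$. So there are $O(\varepsilon^{-1}\log n)$ iterations. After looking up the clusters of $Y\cup S$ in each world, we can update all estimates by visiting each cluster once, when it turns red. The round therefore costs $(|Y|+k)\Psi$.

A removed vertex has average gain below $(1-2\varepsilon)\eta$ over $I_j$, so its deficit exceeds $\varepsilon$. Deficits only grow with $S$. Hence after round $r$,
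$$\text{no vertex of }V_r\text{ has }d(x)\le(J-r)\varepsilon/J. \tag{12}$$

**Output sizes.** Fix a graph, a stage and a set $S$ with $|S|\le k$. Let $E$ be the set of all vertices with deficit at most $(J-r)\varepsilon/J$. If $|E|\,n^{(r-J)/J}\ge Ck\ln n$, then $V_r$ misses $E$ with probability at most $n^{-Ck}$. Otherwise, a Chernoff bound gives $|E\cap V_{r+1}|=O(kn^{1/J}\log n)$, except with probability $n^{-Ck}$.

Take a union bound over all such $S$. Round $r+1$ outputs only vertices of $E\cap V_{r+1}$, so (12) implies $|Y|\le k\Psi$. Also $|V_1|\le\Psi$. Therefore Select costs $k\Psi$, including the changes to the red sets.

**Approximation.** Let $S$ be the output of Select($k$), and put $O'=\mathrm{OPT}_{1-\delta}-\varepsilon\sigma_1(S)$. Let stage $j$ add $k_j$ vertices. Let $a_j$ be the influence of the seeds after that stage, at the right endpoint of $I_j$, and let $a_0=0$.

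At least $(1-2\varepsilon)k_j$ of the added draws are not bad. By (3), each of them raises the average influence over $I_j$ by at least $(1-4\varepsilon)\tau_j$. This average starts at no less than $a_{j-1}$ and ends at no more than $a_j$. Hence
$$a_j-a_{j-1}\ge(1-6\varepsilon)k_j\tau_j .$$

Suppose stage $j$ is completed. The set $V_J$ contains all vertices, so by (12) every vertex has a window with gain below $\eta$. Lemma 4 gives
$$O'-a_j\le(1+\varepsilon)k\tau_j. \tag{13}$$
This also holds for $j=0$, as $\tau_0=n$. So every stage that is started satisfies
$$a_j-a_{j-1}\ge(1-8\varepsilon)\frac{k_j}{k}\,(O'-a_{j-1}).$$

If the budget runs out, then $\sum_jk_j=k$, and $\sigma_1(S)\ge(1-e^{-(1-8\varepsilon)})O'$. Otherwise the last stage is completed. Then (13) gives $\sigma_1(S)\ge O'-2\varepsilon k$, and $\mathrm{OPT}_{1-\delta}\ge k$. In both cases,
$$\sigma_1(S)\ge(1-1/e-O(\varepsilon))\,\mathrm{OPT}_{1-\delta}.$$

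**Between calls.** Let $P$ contain the endpoints of the edges updated since the last call, so $|P|\le k-k'\le\varepsilon k$. A seed set containing $P$ has the same influence in the old and new graphs, at every rate. So the maintained set has at least the influence that the output of Select($k'$) had in the old graph.

For the same reason, the new optimum with $k$ seeds is at most the old optimum with $k+|P|$ seeds. By submodularity, this is at most $(k+|P|)/k'=1+O(\varepsilon)$ times the old optimum with $k'$ seeds.

Select runs once per $\lfloor\varepsilon k/2\rfloor+1\ge\varepsilon k/2$ updates, so the amortized time is $\Psi$. Rescaling $\varepsilon$ by a constant completes the proof. ∎

### B.7 Proof of Corollary 3

Apply Theorem 2 to the rates $\beta\lambda_e$, with $\delta=2^{-(\log n)^{1/3}}$. The function $F(s)=\ln\mathrm{OPT}_{e^s}$ is nondecreasing, with values in $[0,\ln n]$. For $a=-\ln(1-\delta)\le2\delta$,
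$$\int_{-\infty}^{\infty}\big(F(s)-F(s-a)\big)\,ds\le a\ln n .$$
So the integrand exceeds $\varepsilon$ only on a set of measure at most $2\delta\ln n/\varepsilon$. For $\ln\beta$ outside this set, $\mathrm{OPT}_{(1-\delta)\beta}\ge e^{-\varepsilon}\,\mathrm{OPT}_\beta$, and the claim follows. ∎
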